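\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\II{\operatorname{II}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\grad{\operatorname{grad}}
\def\di{\partial}
\def\w{\omega}
\def\np{\nabla^\perp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Biharmonic Submanifolds with Degenerate Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study biharmonic submanifolds $M$ of space forms, of any dimension and codimension, whose Gauss map has rank $r<\dim M$.
In Euclidean space, we show that $M$ is minimal if $r\le 2$, and is minimal or a cylinder if $r\le 4$.
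In hyperbolic space, $M$ is minimal for every $r$.
In the sphere, $M$ is minimal if $r\le 3$.
For these ranks we also find all nonminimal biconservative submanifolds of spheres: they form a one-parameter family of Stiefel manifolds in $S^5$.
\end{abstract}

\maketitle

\section{Introduction}
A submanifold of Euclidean space is {\em biharmonic} if the components of its mean curvature vector are harmonic functions for the induced metric.
More generally, let $M^m$ be a submanifold of the space form of curvature $c\in\{-1,0,1\}$, with second fundamental form $\II$ and shape operators $A_\xi$, and put $h=\tr\II$.
Then $M$ is biharmonic if
\begin{align}
\grad|h|^2+4\sum_i A_{\np_{e_i}h}\,e_i&=0,\label{tang}\\
\tr(\np)^2h-\sum_i\II(e_i,A_he_i)+mc\,h&=0,\label{norm}
\end{align}
where $(e_i)$ is an orthonormal tangent frame (see \cite{CMO}).
Solutions of \eqref{tang} alone are called {\em biconservative}.
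Minimal submanifolds satisfy both equations.
Chen \cite{Chen} conjectured that there are no other biharmonic submanifolds when $c=0$, and the same is conjectured when $c=-1$.
When $c=1$, Balmu\c s, Montaldo and Oniciuc \cite{BMO} conjectured that $|h|$ must be constant.

For $c\le 0$, Fu, Hong and Yang have recently proved minimality for hypersurfaces \cite{FHY1}, and in any codimension when $h/|h|$ is parallel \cite{FHY2}.
Minimality is also known for proper immersions in $\R^N$ \cite{AM}, and Maeta \cite{Maeta} has treated Wintgen ideal submanifolds.
In low dimensions we will use the following result.

\begin{theorem*}[Dimitri\'c \cite{Dim} for curves, Wang \cite{Wang} for surfaces]
Every biharmonic submanifold of $\R^N$ of dimension one or two is minimal.
\end{theorem*}

Here we consider submanifolds whose Gauss map is {\em degenerate}, meaning that the relative nullity
$$\D_p=\{X\in T_pM : \II(X,\cdot)=0\}$$
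is nonzero at each point.
The rank of the Gauss map is $r=m-\dim\D$.
Where $r$ is constant, $M$ is ruled by the leaves of $\D$.
Minimal submanifolds of this kind are plentiful already for $r=2$ (see Dajczer and Florit \cite{DF}).
The results below are local, and make no assumption on the codimension or the normal connection.

\begin{theorem}\label{Ethm}
Let $M^m\subset\R^N$ be biharmonic.
If its Gauss map has rank at most two, then $M$ is minimal.
If the Gauss map has constant rank $r\le4$ and $h$ is nowhere zero, then $M$ is locally a cylinder $\Sigma^r\times\R^{m-r}$.
\end{theorem}

A cylinder is biharmonic exactly when its base is, so excluding the cylinders with $r=3,4$ is equivalent to proving Chen's conjecture in dimensions three and four.
Theorem \ref{Ethm} has no analogue for the equation $\Delta^{k-1}h=0$ with $k\ge3$: the nonminimal cones of Fu, Luo and Yang \cite[Theorem 1.1]{FLY} have $r=2$.

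\begin{theorem}\label{Hthm}
Every biconservative submanifold of hyperbolic space with degenerate Gauss map is minimal.
\end{theorem}

To state the result for spheres, define for $\pi/4<\alpha<\pi/2$ the Stiefel manifolds
$$\Sigma_\alpha=\{(\cos\alpha\; a,\ \sin\alpha\; b): a,b\in\R^3\text{ orthonormal}\}\subset S^5.$$

\begin{theorem}\label{Sthm}
Let $M^m\subset S^N$ be biconservative, with $h$ nowhere zero and Gauss map of constant rank $r<m$.
Then $m-r\le r(r-1)/2$.
If $r\le3$, then $M$ is locally congruent to some $\Sigma_\alpha$.
Each $\Sigma_\alpha$ is biconservative with $r=2$, and is not biharmonic.
Hence every biharmonic submanifold of $S^N$ with degenerate Gauss map of rank at most three is minimal.
\end{theorem}

These theorems establish the three conjectures only for the classes stated.
In particular, we do not settle the case of degenerate Gauss map for $r\ge4$ in the sphere, and for $r\ge 5$ in Euclidean space we obtain only the conditional reduction in Proposition \ref{reduce}.

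In \S\ref{basic} we show that $h$ restricts on each ruling to a rational function of constant length.
We apply this to Euclidean space, hyperbolic space and spheres in \S\S\ref{Esec}, \ref{Hsec} and \ref{Ssec} respectively.

\section{The basic identity}\label{basic}
The rank of the Gauss map is locally constant on a dense open set.
To prove the theorems, we may therefore assume from now on that $M$ is biconservative, that $h$ is nowhere zero, and that $r<m$ is constant.
The leaves of $\D$ are then totally geodesic in the ambient space.

The {\em splitting tensor} assigns to $T\in\D$ the endomorphism
$$C_TX=-(\nabla_XT)^{\D^\perp}$$
of $\D^\perp$, where $T$ is extended arbitrarily to a section of $\D$.
Along a unit speed geodesic in a leaf, with tangent $T$, the Gauss and Codazzi equations give the classical formulas
\begin{equation}\label{riccati}
\nabla_TC_T=C_T^2+cI,\qquad (\nabla_T\II)(X,Y)=\II(C_TX,Y)
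\end{equation}
for $X,Y\in\D^\perp$ (see \cite{Ferus} and \cite[Chapter 7]{DT}).
In particular $\II(C_TX,Y)=\II(X,C_TY)$, and so $\II(E\,\cdot,\cdot)$ is symmetric for every polynomial $E$ in $C_T$.

Fix $p\in M$ and a unit vector $T\in\D_p$, and write $C=C_T$.
Define the rational function
$$\eta(\tau)=\tr\II_p\big((I-\tau C)^{-1}\,\cdot\,,\cdot\big),$$
with values in the normal space at $p$; traces are taken over $\D^\perp$.

\begin{lemma}\label{key}
The function $|h|$ is constant on the leaves of $\D$, and
\begin{equation}\label{identity}
(1+c\tau^2)\,\langle\eta(\tau),\eta(\tau)\rangle=|h(p)|^2
\end{equation}
as rational functions of $\tau$.
\end{lemma}
\begin{proof}
Shape operators take values in $\D^\perp$, so the $\D$-component of \eqref{tang} gives the first statement.

Trivialize $\D^\perp$ and the normal bundle by parallel transport along the geodesic with initial tangent $T$.
Let $P(t)$ solve $P'=-C_{T(t)}P$ with $P(0)=I$.
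By \eqref{riccati}, $P''=-cP$ and $\II_t(PX,Y)$ is constant.
Thus
$$\II_t(X,Y)=\II_p(P(t)^{-1}X,Y),\qquad P(t)=f(t)(I-\tau C),$$
where $(f,\tau)$ is $(\cosh t,\tanh t)$, $(1,t)$ or $(\cos t,\tan t)$ for $c=-1,0,1$ respectively.
Taking traces gives $h(t)=\eta(\tau)/f(t)$.
Since $f^{-2}=1+c\tau^2$, the identity \eqref{identity} holds for $\tau$ in an interval, and hence identically.
\end{proof}

Let $\mu$ be a real eigenvalue of $C$, and let $\Pi$ be the spectral projection onto its generalized eigenspace.
Let $j\ge0$ be the largest integer for which $E_\mu=(C-\mu)^j\Pi$ is nonzero.

\begin{lemma}\label{ranktwo}
Suppose that $c=1$, or that $c=0$ and $(\mu,j)\ne(0,0)$.
Then $\tr\II(E_\mu\,\cdot,\cdot)=0$, and $E_\mu$ has rank at least two.
\end{lemma}
\begin{proof}
By \eqref{identity}, $\eta$ is bounded on the real axis, and it tends to zero at infinity if $c=1$.
If $\mu\ne0$, the coefficient of $(1-\mu\tau)^{-j-1}$ in the expansion of $\eta$ at $\tau=1/\mu$ is a nonzero multiple of $\tr\II(E_\mu\,\cdot,\cdot)$.
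If $\mu=0$, this trace is the coefficient of $\tau^j$ in the expansion at infinity.
In either case it must vanish.

Suppose that $E_\mu X=\langle w,X\rangle v$ for nonzero $v,w\in\D^\perp$.
The trace condition says that $\II(v,w)=0$.
By symmetry,
$$|w|^2\II(v,Y)=\II(E_\mu w,Y)=\II(w,E_\mu Y)=\langle w,Y\rangle\II(w,v)=0$$
for all $Y\in\D^\perp$.
Hence $v\in\D$, a contradiction.
\end{proof}

\section{Euclidean Space}\label{Esec}
In this section $c=0$ and $M$ is biharmonic.
If the splitting tensor vanishes identically, then $\D$ is a constant subspace of $\R^N$, and $M$ is locally a cylinder over a nonminimal biharmonic submanifold of dimension $r$.
By the theorem quoted in \S1, this requires $r\ge3$.
So Theorem \ref{Ethm} will follow once we show that the splitting tensor vanishes when $r\le4$.

Assume that it does not vanish.
Choose $p\in M$ and a unit vector $T\in\D_p$ so that $C=C_T$ has the largest possible rank, and put $k=\dim\ker C$.
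If $C$ were invertible, $\eta$ would tend to zero at infinity, contrary to \eqref{identity}.
Also $C$ has rank at least two: this is clear if it has a nonreal eigenvalue, and follows from Lemma \ref{ranktwo} otherwise.
Thus
\begin{equation}\label{krange}
1\le k\le r-2.
\end{equation}

Let $L^r\subset M$ be a small submanifold through $p$ with $T_pL=\D_p^\perp$, and let $\E$ be the total space of $\D|_L$.
Define maps $\pi,\Phi:\E\to\R^N$ by $\pi(u,w)=u$ and $\Phi(u,w)=w$.
The image of $d\Phi$ at $(u,w)$ is $\D_u\oplus\im C_w$, and $d\pi$ maps the kernel of $d\Phi$ isomorphically onto the space of vectors in $T_uL$ whose $\D^\perp$-component lies in $\ker C_w$.
By our choice of $(p,T)$, the map $\Phi$ has constant rank $m-k$ near this point.
So there are coordinates $(y,z)\in\R^k\times\R^{m-k}$ on $\E$, centered at $(p,T)$, in which $\Phi=\phi(z)$ for an immersion $\phi$.
Put
\begin{equation}\label{defV}
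V(z)=\im d\phi_z=\D_u\oplus\im C_w,
\end{equation}
where $(u,w)$ is any point with coordinates $(y,z)$.
We distinguish two cases, according to the Jordan form of $C$ at the eigenvalue zero.

\subsection*{Case 1: $\ker C\cap\im C=0$}
Here we can lower the dimension by moving to infinity along the ruling.
No bound on $r$ is needed.

\begin{prop}\label{reduce}
In this case there is a nonminimal biharmonic submanifold of dimension $k$ in a Euclidean space.
\end{prop}
\begin{proof}
Put $F_t=\pi+t\Phi$.
Near the zero section of $\E$, the map $F_1$ parametrizes an open subset of $M$.
It is affine on the fibres of $\E$, so for the induced metric both $\Delta^2F_1$ and $|\Delta F_1|^2$ are rational functions of $w$ for fixed $u$.
For small $w$ they equal $0$ and $|h(u)|^2$ respectively, by Lemma \ref{key}.
Therefore they take these values wherever $F_1$ is an immersion.
The same holds for $F_t$ with $t>0$, since $F_t(u,w)=F_1(u,tw)$.

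As $t\to\infty$, the maps
$$F_t(y,z/t)-t\phi(0)=\pi(y,z/t)+t\big(\phi(z/t)-\phi(0)\big)$$
converge smoothly near the origin to
$$F_\infty(y,z)=\pi(y,0)+d\phi_0(z).$$
The differential of $F_\infty$ at the origin has image $\ker C+V(0)$, which is all of $T_pM$ by hypothesis.
So $F_\infty$ is an immersion near the origin.
It is biharmonic, and $|\Delta F_\infty|=|h(p)|\ne0$ at the origin.
Its image is a cylinder with generators parallel to $V(0)$, and the base of this cylinder is the required submanifold.
\end{proof}

If $r\le4$, then $k\le2$ by \eqref{krange}, and the theorem quoted in \S1 rules out this case.

\subsection*{Case 2: $\ker C\cap\im C\ne0$}
Now assume that $r\le4$.
By Lemma \ref{ranktwo}, $C$ has at least two Jordan blocks of size at least two for the eigenvalue zero.
Hence $r=4$, $k=2$ and $\ker C=\im C$.
Since Case 1 is impossible, the same is true of $C_w$ for all $(u,w)$ near $(p,T)$.
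We will show that $M$ carries a larger ruling, along which $h$ is harmonic for the metric of a surface of the following kind.

\begin{lemma}\label{parabola}
Let $Q:\R^2\to\R^N$ be a quadratic polynomial map which, near $0$, is a minimal immersion with nonzero second fundamental form.
Then in suitable linear coordinates $\sigma$ the induced metric is $f(\sigma)|d\sigma|^2$, where $f\ge\epsilon(1+|\sigma|^2)$ on $\R^2$ for some $\epsilon>0$.
\end{lemma}
\begin{proof}
Write $X_i=\di_iQ=X_i(0)+\sigma^jK_{ij}$, with $K_{ij}$ constant and symmetric, and let $g_{ij}=\langle X_i,X_j\rangle$.
Minimality says that $g^{ij}K_{ij}$ lies in the span of $X_1,X_2$.
This is an algebraic condition, so it holds on the whole dense set where $Q$ is an immersion.
The span $W$ of the five vectors $X_i,K_{ij}$ does not depend on $\sigma$, and has dimension 3 or 4.

Suppose that $\dim W=4$.
Up to scale there is a single relation $\alpha^{ij}K_{ij}+\beta^iX_i(0)=0$ with $\alpha$ symmetric, and at the point $\sigma$ it reads
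$$(\alpha^{ij}-\beta^i\sigma^j)K_{ij}+\beta^iX_i=0.$$
So the symmetric part of $\alpha^{ij}-\beta^i\sigma^j$ is proportional to $g^{ij}$.
If $\beta\ne0$, it is indefinite for large generic $\sigma$.
Hence $\beta=0$, and we may choose coordinates so that $\alpha^{ij}=\delta^{ij}$.
Then $g_{ij}=f\delta_{ij}$, and $X_1(0),X_2(0),K_{11},K_{12}$ is a basis of $W$.
The bound on $f=|X_1(0)+\sigma^1K_{11}+\sigma^2K_{12}|^2$ follows.

It remains to exclude $\dim W=3$.
In that case minimality is the polynomial identity
\begin{equation}\label{mineq}
g_{22}\det(K_{11},X_1,X_2)-2g_{12}\det(K_{12},X_1,X_2)+g_{11}\det(K_{22},X_1,X_2)=0.
\end{equation}
Its part of degree four is the same identity for the cone $\frac12K_{ij}\sigma^i\sigma^j$.
A nondegenerate quadric cone in $\R^3$ is not minimal, so the $K_{ij}$ lie in a plane.
We may therefore choose coordinates $(u,v)$ on $\R^2$ so that the third Euclidean coordinate of $Q$ is $u$.
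If $Q_{vv}=0$, the surface is ruled, so it is part of a helicoid by Catalan's theorem; but the helicoid is not algebraic.
So $Q_{vv}\ne0$.
After a rigid motion and an affine change of $v$,
$$Q=\big(wv+a,\ \tfrac12v^2+b,\ u\big),$$
where $a,b,w$ are polynomials in $u$ of degrees at most $2,2,1$.
Then \eqref{mineq} becomes
$$(w^2+v^2)(b''w-a''v)+2w'v\big(w(w'v+a')+b'v\big)+w\big((w'v+a')^2+b'^2+1\big)=0.$$
The $v^3$ term gives $a''=0$, so $w\not\equiv0$ because $Q$ is not planar.
The $v^2$ and $v^0$ terms give
$$b''w+3ww'^2+2w'b'=0,\qquad b''w^2+a'^2+b'^2+1=0.$$
The second equation shows that $b''\ne0$, and its $u^2$ term gives $b''=-w'^2$.
The first equation now gives $b'=-ww'$, and the second reduces to $a'^2+1=0$, which is absurd.
\end{proof}

\begin{prop}
Case 2 does not occur when $r\le4$.
\end{prop}
\begin{proof}
Since $\ker C_w=\im C_w$, the derivatives $\di\pi/\di y$ lie in $V(z)$ by \eqref{defV}.
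So for fixed $z$, the leaves of $\D$ through the points $\pi(y,z)$ lie in the affine $(m-2)$-plane $\pi(0,z)+V(z)$.
They fill a neighborhood of $\pi(0,z)$ in this plane, and all of them contain the direction $\phi(z)$.

Choose a map $z=z(v)$, defined for $v$ near $0\in\R^2$ and with $z(0)=0$, such that the surface $q(v)=\pi(0,z(v))$ is transverse to $V(0)$ in $M$.
This is possible because $\pi$ is a submersion onto $L$.
Write $V_v=V(z(v))$ and $T(v)=\phi(z(v))$, and let $\xi_a(v)$ be an orthonormal basis of $V_v$.
Then $M$ is parametrized near $p$ by
$$x(v,s)=q(v)+s^a\xi_a(v).$$
On $M$, the field $T(v)$ is a section of $\D$, and $\D\subset V_v$.
By \eqref{defV}, the derivatives $T_i=\di T/\di v^i$ lie in $V_v$; write $T_i=T_i^a(v)\xi_a$.

Let $X_i$ and $\theta_i^a\xi_a$ be the components of $\di x/\di v^i$ orthogonal and tangent to $V_v$.
Both are affine in $s$.
Put $g_{ij}=\langle X_i,X_j\rangle$ and $\gamma=\sqrt{\det(g_{ij})}$.
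Since $\II$ vanishes on $V_v\times V_v$, we have
\begin{equation}\label{hformula}
h=g^{ij}\big(x_{v^iv^j}-\theta_i^a\,\di_j\xi_a-\theta_j^a\,\di_i\xi_a\big)^\perp,
\end{equation}
where $\perp$ is the projection normal to $M$.
Let $K_{ij}$ be the component of $\di_i\di_jT$ orthogonal to $V_v$.
The field $T$ is constant along $V_v$, and $\nabla_{X_i}T=T_i$.
Therefore $C_T$ kills $V_v\cap\D^\perp$ and takes values in it, and
$$\II(C_TX_i,X_j)=-\II(T_i,X_j)=-K_{ij}^\perp.$$
The form $\II(C_T\,\cdot,\cdot)$ is nonzero and symmetric, and vanishes when either argument is in $V_v\cap\D^\perp$.
So Lemma \ref{ranktwo} gives
\begin{equation}\label{Kmin}
g^{ij}K_{ij}^\perp=0,\qquad (K_{ij}^\perp)\ne0.
\end{equation}
It also shows that $\eta$ is constant.
As the normal space is constant along leaves of $\D$, the vector $h$ is constant along the lines of $M$ in the direction $T$.

For small $t$, the map $x+tT(v)$ is another parametrization of $M$.
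In it, $h$ is represented by the same function $h(v,s)$, and the metric is
$$g_{ij}\,dv^idv^j+\sum_a\big(ds^a+(\theta^a_i+tT^a_i)\,dv^i\big)^2.$$
The volume density $\gamma$ does not depend on $t$, so the Laplacian is a quadratic polynomial in $t$.
The coefficient of $t^2$ in the equation $\Delta h=0$ is
\begin{equation}\label{top}
\gamma^{-1}\,T_i^a\frac{\di}{\di s^a}\Big(\gamma\, g^{ij}\,T_j^b\frac{\di h}{\di s^b}\Big)=0.
\end{equation}

Now restrict to $v=0$ and $s^a=\sigma^iT^a_i$.
There $X_i=X_i(0)+\sigma^jK_{ij}$, so $X_i=\di Q/\di\sigma^i$ for a quadratic map $Q:\R^2\to V_0^\perp$.
By \eqref{Kmin}, Lemma \ref{parabola} applies to $Q$.
Hence $(g_{ij})$ is positive definite for all $\sigma$, and \eqref{hformula} defines an analytic function $h(\sigma)$ on $\R^2$ which is $O(1/|\sigma|)$ at infinity.
Equation \eqref{top} says that $h(\sigma)$ is harmonic for the metric of $Q$, near $0$ and hence everywhere.
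That metric is conformal to $|d\sigma|^2$, so $h(\sigma)=0$ by Liouville's theorem.
This contradicts $h(p)\ne0$.
\end{proof}

This completes the proof of Theorem \ref{Ethm}.

\begin{remark}
By \eqref{krange}, whose proof used only \eqref{tang}, a nonminimal biconservative submanifold of $\R^N$ with $r\le2$ is locally a cylinder.
This fails for $r=3$, as is shown by the product of a circle with the cone over the Clifford torus.
\end{remark}

\section{Hyperbolic Space}\label{Hsec}
\begin{proof}[Proof of Theorem \ref{Hthm}]
Put $c=-1$ in \eqref{identity}, and take a real $\tau>1$ which is not a pole of $\eta$.
The left side is nonpositive, contradicting $h(p)\ne0$.
\end{proof}

Florit \cite{Florit} proved that if the sectional curvatures of a submanifold $M^m$ of codimension $d$ do not exceed those of the ambient space, then $\dim\D\ge m-2d$.
This gives a criterion in terms of intrinsic curvature.

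\begin{cor}
A biconservative submanifold of hyperbolic space with sectional curvature at most $-1$ and codimension less than half its dimension is minimal.
\end{cor}

\section{Spheres}\label{Ssec}
Now let $c=1$.
By \eqref{identity}, $\eta$ has poles at $\tau=\pm\mathrm i$, so $\pm\mathrm i$ are eigenvalues of $C_T$ for every unit vector $T\in\D$.
In particular $C_T$ is never symmetric, so the linear map sending $T$ to the skew part of $C_T$ is injective.
This proves that $m-r\le r(r-1)/2$.
If $r=3$, the third eigenvalue of $C_T$ is real and simple, which Lemma \ref{ranktwo} forbids.
So if $r\le3$, then $r=2$, $m=3$ and $C_T^2=-I$.
We assume this for the rest of the section.
(Thus $M$ is elliptic in the sense of \cite{DF}.)

Let $e_3$ be a local unit section of $\D$, and let $C=C_{e_3}$.
If $C$ were skew at a point, the symmetry of $\II(C\,\cdot,\cdot)$ would give $h=0$ there.
So the symmetric part of $C$ is nonzero and traceless.
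Its null directions provide a smooth orthonormal frame $e_1,e_2$ of $\D^\perp$ with
$$Ce_1=\lambda e_2,\qquad Ce_2=-\lambda^{-1}e_1,\qquad\lambda>1.$$
Put $\ell=\lambda^2$, and write $\nabla_i$ for $\nabla_{e_i}$.
By \eqref{riccati}, $C$ is parallel along the leaves.
Hence $e_3\lambda=0$ and $\nabla_3e_i=0$ for $i=1,2,3$.
The other derivatives have the form
\begin{equation}\label{conn}
\begin{aligned}
\nabla_1e_1&=ae_2,&\nabla_1e_2&=-ae_1+\lambda e_3,&\nabla_1e_3&=-\lambda e_2,\\
\nabla_2e_1&=-be_2-\lambda^{-1}e_3,\quad&\nabla_2e_2&=be_1,&\nabla_2e_3&=\lambda^{-1}e_1.
\end{aligned}
\end{equation}
The Gauss equation $R(e_1,e_2)e_3=0$ gives
\begin{equation}\label{ab}
a=\frac{e_2\ell}{2(\ell-1)},\qquad b=\frac{e_1\ell}{2\ell(\ell-1)}.
\end{equation}
The symmetry of $\II(C\,\cdot,\cdot)$ allows us to write
$$\II(e_1,e_1)=-\ell\,U,\qquad\II(e_1,e_2)=-\lambda W,\qquad\II(e_2,e_2)=U$$
for normal fields $U,W$.
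Then $h=(1-\ell)U$, and \eqref{riccati} gives $\np_3U=W$ and $\np_3W=-U$.
By Lemma \ref{key}, $\kappa=|U|$ is constant on the leaves.
Differentiating $\kappa^2$ twice along $e_3$, we find that $\langle U,W\rangle=0$ and $|W|=\kappa$.

\begin{prop}\label{constants}
The functions $\lambda$ and $\kappa$ are constant, $\kappa\lambda=1$, and $\np_iU=\np_iW=0$ for $i=1,2$.
\end{prop}
\begin{proof}
By the Codazzi equation, \eqref{tang} is equivalent to $4\operatorname{div}A_h=\grad|h|^2$.
In our frame
$$A_h=(\ell-1)\kappa^2\operatorname{diag}(\ell,-1,0),\qquad|h|^2=(\ell-1)^2\kappa^2.$$
If $s_1,s_2$ are the first two diagonal entries of $A_h$, then by \eqref{conn} the $e_1$- and $e_2$-components of $\operatorname{div}A_h$ are $e_1s_1-(s_1-s_2)b$ and $e_2s_2+(s_1-s_2)a$.
Substituting \eqref{ab}, we obtain
\begin{align*}
e_1\big((\ell-1)(3\ell+1)\kappa^2\big)&=2(\ell+1)\kappa^2\,e_1\ell/\ell,\\
e_2\big((\ell-1)(\ell+3)\kappa^2\big)&=2(\ell+1)\kappa^2\,e_2\ell.
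\end{align*}
These simplify to $e_1(\kappa\ell)=0$ and $e_2\kappa=0$.
Both $\kappa$ and $\kappa\ell$ are also annihilated by $e_3$.
Since $[e_3,e_1]=\lambda e_2$ and $[e_3,e_2]=-\lambda^{-1}e_1$, both are constant.
Thus $\ell$ is constant and $a=b=0$.

Now \eqref{conn} shows that the sectional curvature of the plane $e_1\wedge e_2$ is $-1$, while the Gauss equation gives the value $1-2\ell\kappa^2$.
So $\kappa\lambda=1$.

The Codazzi equations read
$$\np_1U=-\lambda\np_2W,\qquad\np_1W=\lambda\np_2U.$$
Since $U$ and $W$ are orthogonal and of constant length, these four derivatives are orthogonal to both $U$ and $W$.
Using $[e_1,e_2]=(\lambda+\lambda^{-1})e_3$, we compute
$$\langle R^\perp(e_1,e_2)U,W\rangle=-\lambda|\np_2U|^2-\lambda|\np_2W|^2-(\lambda+\lambda^{-1})\kappa^2.$$
By the Ricci equation, this equals
$$\langle[A_U,A_W]e_1,e_2\rangle=-\lambda(1+\ell)\kappa^4=-(\lambda+\lambda^{-1})\kappa^2.$$
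Hence all four derivatives vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sthm}]
It remains to identify $M$.
Let $x\in\R^{N+1}$ be the position vector, let $\w^1,\w^2,\w^3$ be the coframe dual to $e_1,e_2,e_3$, and put $n=\lambda U$ and $n'=\lambda W$.
By Proposition \ref{constants}, the orthonormal vectors $x,e_1,e_2,e_3,n,n'$ satisfy
\begin{equation}\label{frame}
\begin{aligned}
dx&=e_1\w^1+e_2\w^2+e_3\w^3,\\
de_1&=-(x+\lambda n)\w^1-(\lambda^{-1}e_3+n')\w^2,\\
de_2&=(\lambda e_3-n')\w^1+(\lambda^{-1}n-x)\w^2,\\
de_3&=-\lambda e_2\w^1+\lambda^{-1}e_1\w^2-x\,\w^3,\\
dn&=\lambda e_1\w^1-\lambda^{-1}e_2\w^2+n'\w^3,\\
dn'&=e_2\w^1+e_1\w^2-n\,\w^3.
\end{aligned}
\end{equation}
Write $\lambda=\tan\alpha$ with $\pi/4<\alpha<\pi/2$, and make the constant orthogonal change of frame
\begin{align*}
a_1&=\cos\alpha\,x+\sin\alpha\,n,&a_2&=\cos\alpha\,e_3+\sin\alpha\,n',&a_3&=e_1,\\
b_1&=\cos\alpha\,n'-\sin\alpha\,e_3,&b_2&=\sin\alpha\,x-\cos\alpha\,n,&b_3&=e_2.
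\end{align*}
Then \eqref{frame} is equivalent to the system
\begin{equation}\label{so3}
\begin{aligned}
da_1&=a_2\,\w^3+\sec\alpha\;a_3\,\w^1,\\
da_2&=-a_1\,\w^3+\csc\alpha\;a_3\,\w^2,\\
da_3&=-\sec\alpha\;a_1\,\w^1-\csc\alpha\;a_2\,\w^2,
\end{aligned}
\end{equation}
together with the same system for $b_1,b_2,b_3$.
So the two triples span fixed orthogonal copies of $\R^3$, and the isometry between them taking $a_i$ to $b_i$ is constant.
Since $x=\cos\alpha\,a_1+\sin\alpha\,b_2$, it follows that $M$ is locally congruent to $\Sigma_\alpha$.

Conversely, $\Sigma_\alpha$ is a copy of $SO(3)$, on which \eqref{so3} defines a coframe.
Reversing the change of frame gives \eqref{frame}.
Hence $\Sigma_\alpha$ has $r=2$ and $h\ne0$.
It is biconservative, because $A_h$ is diagonal with constant entries in a frame for which $\nabla_ie_i=0$ for each $i$.
Finally,
$$\tr(\np)^2h=-h,\qquad\sum_i\II(e_i,A_he_i)=(\ell+\ell^{-1})h.$$
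So the left side of \eqref{norm} is $(2-\ell-\ell^{-1})h$, which is nonzero since $\ell>1$.
\end{proof}

\begin{remark}
The ruling of $\Sigma_\alpha$ through $x$ is the great circle spanned by the real and imaginary parts of
$$x-\mathrm ie_3=(\cos\alpha\;\zeta,\ \mathrm i\sin\alpha\;\zeta),\qquad\zeta=a_1-\mathrm ia_2.$$
As $\zeta$ is a null vector in $\mathbb C^3$, the rulings trace out a conic in the complex quadric of oriented 2-planes in $\R^6$.
Circle bundles over holomorphic curves in this quadric were studied by Kimura \cite{Kimura} as a source of minimal submanifolds.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} K. Akutagawa, S. Maeta, {\em Biharmonic properly immersed submanifolds in Euclidean spaces}, Geom. Dedicata 164 (2013), 351--355.
\bibitem{BMO} A. Balmu\c s, S. Montaldo, C. Oniciuc, {\em Classification results for biharmonic submanifolds in spheres}, Israel J. Math. 168 (2008), 201--220.
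\bibitem{CMO} R. Caddeo, S. Montaldo, C. Oniciuc, {\em Biharmonic submanifolds in spheres}, Israel J. Math. 130 (2002), 109--123.
\bibitem{Chen} B.-Y. Chen, {\em Some open problems and conjectures on submanifolds of finite type}, Soochow J. Math. 17 (1991), 169--188.
\bibitem{DF} M. Dajczer, L. Florit, {\em A class of austere submanifolds}, Illinois J. Math. 45 (2001), 735--755.
\bibitem{DT} M. Dajczer, R. Tojeiro, {\em Submanifold Theory: Beyond an Introduction}, Springer, 2019.
\bibitem{Dim} I. Dimitri\'c, {\em Submanifolds of $E^m$ with harmonic mean curvature vector}, Bull. Inst. Math. Acad. Sinica 20 (1992), 53--65.
\bibitem{Ferus} D. Ferus, {\em Totally geodesic foliations}, Math. Ann. 188 (1970), 313--316.
\bibitem{Florit} L. Florit, {\em On submanifolds with nonpositive extrinsic curvature}, Math. Ann. 298 (1994), 187--192.
\bibitem{FHY1} Y. Fu, M.-C. Hong, D. Yang, {\em Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.
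\bibitem{FHY2} Y. Fu, M.-C. Hong, D. Yang, {\em Biharmonic submanifolds in nonpositive space forms}, arXiv:2611.04159.
\bibitem{FLY} Y. Fu, Y. Luo, D. Yang, {\em Counterexamples to the $k$-harmonic conjecture}, arXiv:2611.29160.
\bibitem{Kimura} M. Kimura, {\em Minimal immersions of some circle bundles over holomorphic curves in complex quadric to sphere}, Osaka J. Math. 37 (2000), 883--903.
\bibitem{Maeta} S. Maeta, {\em Biharmonic Wintgen ideal submanifolds in Riemannian manifolds of constant sectional curvature}, arXiv:2606.25791.
\bibitem{Wang} Z. Wang, {\em Chen's conjecture for surfaces in Euclidean space}, arXiv:2612.43909.
\end{thebibliography}

\end{document}
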